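\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\tx}{\mathfrak t^\times}
\newcommand{\OO}{\mathcal O}
\newcommand{\Osh}{\mathcal O^{\mathrm{sh}}}
\newcommand{\Lsh}{L^{\mathrm{sh}}}
\newcommand{\G}{\mathcal G}
\newcommand{\Gsh}{\mathcal G^{\mathrm{sh}}}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\A}{\mathsf A}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\reg}{\mathcal O^{\mathrm{reg}}}

\begin{document}
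\title[A duality between opposite shifts]{A duality between opposite shifts in the category $\OO$ of shifted quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the categories $\OO$ of the shifted quantum affine algebras $U_q^{\mu}(\g)$ and $U_q^{-\mu}(\g)$ are equivalent, for every untwisted type, every coweight $\mu$ and every $q\in\C^\times$ that is not a root of unity. The equivalence acts on simple modules by Hernandez--Leclerc's duality. It thus exchanges the one-dimensional positive prefundamental representations with the infinite-dimensional negative ones. It also identifies the truncated categories attached to $(\lambda,\mu)$ and to $(-w_0\lambda,-\mu)$. We construct it by realizing the shifted category $\OO$ as a subquotient of the Borel category $\OO$, to which Pinet's functor descends. This answers Pinet's question on extending his functor to shifted algebras and their truncations.
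\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Fix $q\in\C^\times$ that is not a root of unity, and an untwisted quantum loop algebra $U_q(\g)$ with set of finite Dynkin nodes $I$. Two categories enlarge its category of finite-dimensional modules. One is the category $\OO$ of the Borel subalgebra $U_q(\mathfrak b)$, defined in \cite{HJ}. The other is the sum $\Osh=\bigoplus_\mu\Osh_\mu$, defined in \cite{H3}, of categories of modules over the shifted quantum affine algebras $U^\mu_q(\g)$ of \cite{FT}. Their simple objects $L(\Psi)$ and $\Lsh(\Psi)$ are indexed by the same group $\mathfrak r$ of $I$-tuples of rational functions. This group is generated by the constants and by the tuples $\Psi_{i,a}$ with entry $1-az$ at $i$ and entry $1$ elsewhere. The modules indexed by $\Psi_{i,a}$ and $\Psi_{i,a}^{-1}$ are the positive and negative prefundamental representations.

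On the Borel side the two signs play symmetric roles. Hernandez and Leclerc \cite{HL} found an isomorphism of Grothendieck rings $K_0(\OO^+)\simeq K_0(\OO^-)$ which exchanges them. On the generators it is given by the involution $\Psi\mapsto\Psi^*$ of $\mathfrak r$ which fixes the constants and satisfies
\[
\Psi_{i,a}^*=\Psi_{i,a^{-1}}^{-1}.
\]
Pinet \cite{P} explained this symmetry by a tensor-reversing equivalence $\G$ between the Borel categories for the parameters $q^{-1}$ and $q$, and used it to construct $R$-matrices for $\OO^+$.

On the shifted side no such symmetry is apparent. The module $\Lsh(\Psi_{i,a})$ has dimension one and $\Lsh(\Psi_{i,a}^{-1})$ is infinite-dimensional, so no isomorphism of algebras can exchange them. Three questions arise. The first two are asked at the end of \cite[Section 4]{P}.
\begin{itemize}
\item[1.] Does $\G$ have an analog for $\Osh$ that is exact and respects the fusion product?
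\item[2.] Does it have an analog for the truncations of shifted algebras?
\item[3.] Is $\Psi\mapsto\Psi^*$ induced by a $\C$-linear autoequivalence of $\Osh$, with $q$ fixed?
\end{itemize}
We answer all three positively. Our main result concerns Question 3.

\begin{theorem}\label{thm:D}
For every coweight $\mu$ there is an equivalence of $\C$-linear abelian categories
\[
\D:\Osh_\mu\xrightarrow{\ \sim\ }\Osh_{-\mu}\qquad\text{with}\qquad \D(\Lsh(\Psi))\simeq\Lsh(\Psi^*).
\]
These equivalences preserve the multiplicities of simple modules in fusion products.
\end{theorem}

A tuple of polynomials $\ZZ=\prod_s\Psi_{i_s,a_s}$ defines a truncated subcategory $\OO^\ZZ_\mu\subseteq\Osh_\mu$ (Definition \ref{def:trunc}). Truncations were introduced in \cite{FT} to describe quantized $K$-theoretic Coulomb branches. Let $r^\vee$ be the lacing number and $h^\vee$ the dual Coxeter number, and define $i^*$ by $w_0\alpha_i=-\alpha_{i^*}$.

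\begin{theorem}\label{thm:trunc}
The functor $\D$ restricts to an equivalence $\OO^\ZZ_\mu\simeq\OO^{\ZZ^\vee}_{-\mu}$, where
\[
\ZZ^\vee=\prod_s\Psi_{i_s^*,\,a_s^{-1}q^{r^\vee h^\vee}}.
\]
\end{theorem}

The two gauge theories involved have in general gauge groups of different ranks (Example \ref{ex:sl2}). The functor $\D$ is built from the following answer to Question 1, in which a subscript indicates the quantum parameter.

\begin{theorem}\label{thm:G}
There are biexact monoidal structures on $\Osh_{q^{\pm1}}$ inducing the fusion product, and a tensor-reversing equivalence $\Gsh:\Osh_{q^{-1}}\to\Osh_q$ with $\Gsh(\Lsh(\Psi))\simeq\Lsh(\Psi^{-1})$.
\end{theorem}

Here is the method. The behavior of $\ell$-weights at $z=\infty$ divides a Borel module into layers. Under a regularity condition, the Drinfeld generators of large degree determine an action of a shifted algebra on the top layer. We show that this identifies $\Osh$ with a Serre quotient of the category of regular Borel modules. The functor $\G$ does not preserve the top layer as a subspace, which is why dimensions change. It does preserve the modules whose top layer is zero. It also preserves regularity: we prove this by tensoring with a generic simple module so as to reach the unshifted algebra. For truncations we follow the polynomiality of $L$-operators through $\G$.

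\begin{rem}
The closest earlier works are the following. Hernandez \cite[Section 7]{H3} defined induction and restriction functors between $\OO$ and $\Osh$. Negu\c{t} \cite{N} decomposed simple Borel modules using an action of symmetric polynomials, and our Lemma \ref{lem:points} is that idea. Hernandez and Negu\c{t} \cite{HN} identified a factor of $L(\Psi)$ with $\Lsh(\Psi)$, as a graded module over the negative half of $U_q(\g)$. Theorem \ref{thm:T} is a version of their result for the whole shifted algebra and for non-simple modules. In simply-laced types, Kamnitzer, Labelle, Leroux-Lapierre, Pinet and Weekes \cite{KLLPW} generalized Hernandez--Leclerc's duality in their study of the Grothendieck ring of shifted Yangians. In those types the statement on multiplicities in Theorem \ref{thm:D} should be credited to them. We know of no earlier equivalence between $\Osh_\mu$ and $\Osh_{-\mu}$ for general $\mu$. Remark \ref{rem:limits} lists two properties of $\D$ that we do not prove.
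\end{rem}

Section \ref{sec:prelim} fixes notation and states the results that we quote. Section \ref{sec:T} compares the Borel and shifted categories. Theorems \ref{thm:G} and \ref{thm:D} are proved in Section \ref{sec:D}, and Theorem \ref{thm:trunc} in Section \ref{sec:trunc}.

\section{Shifted quantum affine algebras and the categories $\OO$}\label{sec:prelim}
This section collects known material. We use the conventions of \cite{HJ,H3,P}.

\subsection{The algebras}
Let $(C_{ij})_{i,j\in I}$ be the finite Cartan matrix, with relatively prime symmetrizers $d_i$. Put $b_{ij}=d_iC_{ij}$ and $q_i=q^{d_i}$. Let $Q\supset Q^+$ be the root lattice and its positive cone. Put $\tx=(\C^\times)^I$, and let $\beta\mapsto\overline\beta$ be the injective morphism $Q\to\tx$ with $\overline{\alpha_j}=(q^{b_{ij}})_{i\in I}$. We view a coweight as an element $\mu=(\mu_i)$ of $\Z^I$.

The algebra $U^\mu_q(\g)$ is generated by elements $x^\pm_{i,r}$ ($i\in I$, $r\in\Z$) and by the coefficients of the series
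\[
\phi_i^+(z)=\sum_{m\ge0}\phi^+_{i,m}z^m,\qquad \phi^-_i(z)=\sum_{m\le\mu_i}\phi^-_{i,m}z^m .
\]
These coefficients commute, and $k_i=\phi^+_{i,0}$ and $\phi^-_{i,\mu_i}$ are invertible. The other relations are, for $\epsilon=\pm$,
\begin{gather}
\phi^\epsilon_i(z)\bigl(x^\pm_{j,r}-q^{\pm b_{ij}}z\,x^\pm_{j,r+1}\bigr)=\bigl(q^{\pm b_{ij}}x^\pm_{j,r}-z\,x^\pm_{j,r+1}\bigr)\phi^\epsilon_i(z),\label{eq:phix}\\
(q_i-q_i^{-1})[x^+_{i,r},x^-_{j,s}]=\delta_{ij}(\phi^+_{i,r+s}-\phi^-_{i,r+s}),\label{eq:cross}\\
x^\pm_{i,r+1}x^\pm_{j,s}-q^{\pm b_{ij}}x^\pm_{j,s}x^\pm_{i,r+1}=q^{\pm b_{ij}}x^\pm_{i,r}x^\pm_{j,s+1}-x^\pm_{j,s+1}x^\pm_{i,r},\label{eq:xx}
\end{gather}
and the Drinfeld--Serre relations among the $x^+$'s and among the $x^-$'s. The elements $k_i\phi^-_{i,\mu_i}$ are central. Taking $\mu=0$ and setting them equal to $1$ gives $U=U_q(\g)$.

The algebra $U$ also has Drinfeld--Jimbo generators $e_j,f_j,k_j^{\pm1}$ for $j\in I\cup\{0\}$. It is a Hopf algebra with $\Delta(e_j)=e_j\otimes1+k_j\otimes e_j$ and antipode $S$. The Borel subalgebra $B=U_q(\mathfrak b)$ is generated by the $e_j$ and the $k_j^{\pm1}$. Both algebras have a $Q$-grading, indicated by subscripts, and a $\Z$-grading in which $x^\pm_{i,r}$ has degree $r$. The automorphism $\tau_a$ multiplies degree $m$ by $a^m$, and $W(a)$ denotes the pullback of a module $W$ by $\tau_a$.

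There are triangular decompositions \cite{B1,H1,HJ}
\[
U\simeq U^-\otimes U^0\otimes U^+,\qquad B\simeq B^-\otimes B^0\otimes B^+,\qquad B^\bullet=B\cap U^\bullet .
\]
The algebra $U^\pm$ is presented by the $x^\pm_{i,r}$ and the relations among them, so it acts on every $U^\mu_q(\g)$-module. The algebra $U^0$ is a polynomial ring over $\C[k_i^{\pm1}]$ in the $\phi^\pm_{i,\pm m}$ with $m>0$. Its subalgebra $B^0$ is generated by the $k_i^{\pm1}$ and the $\phi^+_{i,m}$. Finally $B^+$ is generated by the $x^+_{i,r}$ with $r\ge0$, and $B^-$ contains the $x^-_{i,r}$ with $r\ge1$.

Define $\tilde h_{j,m}\in B^0$, for $m>0$, by
\begin{equation}\label{eq:h}
\phi^+_i(z)=k_i\exp\Bigl(\sum_{m>0}\sum_{j\in I}\frac{q^{mb_{ij}}-q^{-mb_{ij}}}{m}\,\tilde h_{j,m}z^m\Bigr).
\end{equation}
The matrices appearing here are invertible because $q$ is not a root of unity (see \cite[Appendix A]{GTL}). Relation \eqref{eq:phix} gives
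\begin{equation}\label{eq:hx}
[\tilde h_{i,m},x^\pm_{j,r}]=\pm\delta_{ij}x^\pm_{j,r+m}.
\end{equation}
By \cite{Da} (see \cite[Theorem 2.6]{HJ}), with $\beta$ running over $Q^+\setminus\{0\}$,
\begin{equation}\label{eq:Dphi}
\Delta(\phi^+_i(z))\in\phi^+_i(z)\otimes\phi^+_i(z)+\sum_\beta(B_{-\beta}\otimes B_\beta)[[z]].
\end{equation}
Induction on $r\ge0$, using \eqref{eq:hx} with $m=1$, then gives
\begin{equation}\label{eq:Dx}
\Delta(x^+_{i,r})\in x^+_{i,r}\otimes1+\sum_\beta B_{\alpha_i-\beta}\otimes B_\beta .
\end{equation}

Let $\Sigma$ be the automorphism $x^\pm_{i,r}\mapsto x^\pm_{i,r+1}$ of $U^\pm$. We need the following form of Beck's PBW theorem.

\begin{prop}[\cite{B1,B2}]\label{prop:PBW}
For even $N>0$, the algebra $B^-$ is a free right module over its subalgebra $\Sigma^N(B^-)$. It has a $Q\times\Z$-homogeneous basis with finitely many elements of each $Q$-degree.
\end{prop}

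Indeed, enumerate the affine roots $m\delta-\alpha$ ($m>0$, $\alpha>0$) by repeating a reduced word, of length $l$, for the translation by $2\rho^\vee$. Up to factors $k_i^{\pm1}$, the ordered monomials in the corresponding root vectors form a basis of $B^-$. The braid operator of this translation acts on $U^-$ as $\Sigma^2$, and it shifts the enumeration by $l$. So the monomials in the first $lN/2$ root vectors form the required basis.

\subsection{The categories $\OO$ and $\Osh$}\label{sec:cat}
A $B$-module is in $\OO$ if it is the direct sum of finite-dimensional weight spaces for the $k_i$, and if its weights lie in finitely many sets $\omega\cdot\overline{-Q^+}$. Such a module $W$ is the sum of its generalized eigenspaces $W_\Psi$ for the series $\phi_i^+(z)$. The $\ell$-weights $\Psi$ that occur lie in the group $\mathfrak r$ of tuples of rational functions that are regular and nonzero at $0$. The simple objects are the highest $\ell$-weight modules $L(\Psi)$ with $\Psi\in\mathfrak r$ \cite[Proposition 3.10, Theorem 3.11]{HJ}. For a constant $\kappa\in\tx$ we write $[\kappa]$ for the one-dimensional module $L(\kappa)$.

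If $\Psi\in\mathfrak r$ has tuple of degrees $\deg\Psi=\mu$, put
\[
c(\Psi)_i=\Psi_i(0)\lim_{z\to\infty}z^{-\mu_i}\Psi_i(z).
\]
Then $c:\mathfrak r\to\tx$ is a group morphism, and $c(\kappa)=\kappa^2$ for constant $\kappa$.

For $c\in\tx$, let $\Osh_{\mu,c}$ be the category of $U^\mu_q(\g)$-modules that satisfy the above conditions on weights and on which $k_i\phi^-_{i,\mu_i}$ acts as $c_i$. Put $\Osh_\mu=\bigoplus_c\Osh_{\mu,c}$ and $\Osh=\bigoplus_\mu\Osh_\mu$, with finite direct sums as objects. These categories have the same indecomposable objects as those of \cite{H3}. The simple objects of $\Osh_{\mu,c}$ are the highest $\ell$-weight modules $\Lsh(\Psi)$, one for each $\Psi\in\mathfrak r$ with $\deg\Psi=\mu$ and $c(\Psi)=c$ \cite[Section 4]{H3}. The $q$-character $\chi_q(V)=\sum_\Psi\dim V_\Psi\,[\Psi]$ determines the multiplicities of the simple modules in $V$. The fusion product corresponds to the multiplication of $q$-characters \cite[Section 5]{H3}.

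Call a sequence in a finite-dimensional vector space \emph{quasi-exponential} if it is a finite sum of sequences $n\mapsto n^da^nv$ with $a\in\C^\times$. Such a sequence extends to all $n\in\Z$ and is determined by its values for large $n$. Moreover
\begin{equation}\label{eq:rat}
\sum_{n\ge0}v_nz^n\quad\text{and}\quad-\sum_{n<0}v_nz^n
\end{equation}
are then the expansions at $0$ and at $\infty$ of a single rational function.

Let $V\in\Osh_{\mu,c}$. By \eqref{eq:hx}, the sequences $(x^\pm_{i,r})_{r\in\Z}$ are quasi-exponential on each weight space of $V$, an observation that goes back to \cite{BK}. By \eqref{eq:cross} and \eqref{eq:rat}, the series $\phi^+_i(z)$ and $\phi^-_i(z)$ expand the same rational function $\phi_i(z)$ there. Hence
\begin{equation}\label{eq:limit}
\lim_{z\to\infty}z^{-\mu_i}k_i\phi_i(z)=c_i\cdot\mathrm{id}\qquad(i\in I).
\end{equation}

\subsection{Pinet's functor}
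Let $\sigma_q:U_q(\g)\to U_{q^{-1}}(\g)$ be the algebra isomorphism with $e_j\mapsto-k_j^{-1}e_j$, $f_j\mapsto-f_jk_j$ and $k_j\mapsto k_j^{-1}$. It reverses the coproduct, commutes with the $\tau_a$ and preserves the Borel subalgebras.

\begin{theorem}[{\cite[Sections 3.1--3.2]{P}}]\label{thm:Pinet}
For a suitable $\gamma\in\C^\times$, pullback by $\sigma_q\circ\tau_{\gamma^{-1}}$ is an equivalence $\G:\OO_{q^{-1}}\to\OO_q$ with $\G(L(\Psi))\simeq L(\Psi^{-1})$ for all $\Psi\in\mathfrak r$. The flip is an isomorphism $\G(W\otimes W')\simeq\G(W')\otimes\G(W)$.
\end{theorem}

The inverse of $\G$ is the functor given by the same theorem with $q$ replaced by $q^{-1}$.

\section{The functor $\T$}\label{sec:T}
In this section we recover $\Osh$ from $\OO$.

\subsection{Top layers}
\begin{lem}\label{lem:points}
Let $W\in\OO$ and $u\in B^\pm_{\pm\beta}$.
\begin{itemize}
\item[(i)] If $u$ has a nonzero component $W_\Psi\to W_{\Psi'}$, then $\deg\Psi'=\deg\Psi$ and $c(\Psi')=c(\Psi)\overline\eta^{\,\pm2}$ for some $\eta\in Q^+$.
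\item[(ii)] Let $u^\flat$ be the sum of the components of $u$ with $\eta=0$. On each weight space, the sequence $(\Sigma^nu)^\flat$, $n\ge0$, is quasi-exponential, and it equals $\Sigma^nu$ for large $n$.
\end{itemize}
\end{lem}
\begin{proof}
Write $\beta=\sum\beta_i\alpha_i$. Let $\Lambda$ be the ring of polynomials in variables $z_{i,k}$ ($1\le k\le\beta_i$) that are symmetric for each $i$. Identify a word $x^\pm_{i_1,r_1}\cdots x^\pm_{i_p,r_p}$ of degree $\pm\beta$ with its sequence of colors together with the Laurent monomial with exponents $r_1,\dots,r_p$. Then $\Lambda$ acts by multiplication on the span of such words in the free algebra. By \eqref{eq:hx} the power sum $\sum_kz_{i,k}^m$ induces $\pm\operatorname{ad}\tilde h_{i,m}$. Power sums generate $\Lambda$, so $\Lambda$ acts on $U^\pm_{\pm\beta}$ and preserves $B^\pm_{\pm\beta}$. The product of all the variables acts as $\Sigma$.

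Fix a weight $\omega$. The image of $B^\pm_{\pm\beta}$ in $\operatorname{Hom}(W_\omega,W)$ is a finite-dimensional $\Lambda$-module. It is the sum of its generalized eigenspaces, which are indexed by points $\mathbf a=(a_{j,k})$ with $a_{j,k}\in\C$. Put
\[
A_{j,a}=\Bigl(\frac{q^{b_{ij}}-az}{1-q^{b_{ij}}az}\Bigr)_{i\in I}\qquad(a\in\C).
\]
By \eqref{eq:h}, an operator in the generalized eigenspace of $\mathbf a$ sends $W_\Psi$ into the $\ell$-weight space of $\Psi\prod_{j,k}A_{j,a_{j,k}}^{\pm1}$. Each $A_{j,a}$ has degree $0$. We have $c(A_{j,a})=1$ for $a\ne0$, whereas $A_{j,0}=\overline{\alpha_j}$. This proves (i), with $\eta$ counting the zero coordinates of $\mathbf a$.

The operator $\Sigma$ is invertible on the generalized eigenspaces with $\eta=0$ and nilpotent on the others. This proves (ii).
\end{proof}

\begin{defn}
Let $\OO_{\mu,c}\subseteq\OO$ consist of the modules whose $\ell$-weights all satisfy $\deg\Psi=\mu$ and $c(\Psi)\in c\cdot\overline{-2Q^+}$. The \emph{top} of $W\in\OO_{\mu,c}$ is
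\[
W^\tp=\bigoplus_{c(\Psi)=c}W_\Psi .
\]
We write $\pi$ for the projection onto $W^\tp$ along the other $\ell$-weight spaces. We call $W$ \emph{negligible} if $W^\tp=0$.
\end{defn}

Taking tops is an exact functor to $B^0$-modules. By Lemma \ref{lem:points}(i), $B^+$ preserves $W^\tp$ and $B^-$ preserves $\ker\pi$. So $\rho(u)=\pi u|_{W^\tp}$ defines actions of $B^+$ and of $B^-$ on $W^\tp$.

We extend these actions to $U^\pm$. Let $u\in U^\pm$ be $Q$-homogeneous. Then $\Sigma^nu\in B^\pm$ for large $n$, and $\rho(\Sigma^nu)$ is quasi-exponential in $n$ on each weight space. Define $\rho(u)$ as the value of this sequence at $n=0$. By Lemma \ref{lem:points}(ii) this agrees with the previous definition on $B^\pm$. The identity $\rho(\Sigma^n(uu'))=\rho(\Sigma^nu)\rho(\Sigma^nu')$ holds for large $n$ and both sides are quasi-exponential, so it holds for $n=0$. Thus $U^+$ and $U^-$ act on $W^\tp$.

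\begin{lem}\label{lem:rel}
On each weight space of $W^\tp$, the series $\phi^+_i(z)$ is a rational function $\phi_i(z)$. Let $\phi^-_i(z)$ be its expansion at $\infty$. Then the $\rho(x^\pm_{i,r})$ and the $\phi^\pm_i(z)$ satisfy \eqref{eq:phix} and \eqref{eq:cross}.
\end{lem}
\begin{proof}
On a fixed weight space put $\Phi(r,s)=(q_i-q_i^{-1})[\rho(x^+_{i,r}),\rho(x^-_{j,s})]$. This is quasi-exponential in each variable. For large $s$, the operator $x^-_{j,s}$ agrees with $\rho(x^-_{j,s})$ on the two weight spaces of $W^\tp$ involved. Hence $\Phi(r,s)=\delta_{ij}\phi^+_{i,r+s}$ for $r\ge0$ and large $s$.

Extrapolate first in $r$ and then in $s$. We find that $\Phi=0$ if $i\neq j$, and that $\Phi(r,s)=\Phi_{r+s}$ depends only on $r+s$ if $i=j$. The sequence $\Phi_m$ is quasi-exponential and equals $\phi^+_{i,m}$ for large $m$. By \eqref{eq:rat}, $\phi_i^+(z)$ is rational and its expansion at $\infty$ is $\phi^+_i(z)-\sum_{m\in\Z}\Phi_mz^m$. This is \eqref{eq:cross}.

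Relation \eqref{eq:phix} with $\epsilon=+$ holds for $r\ge1$ because $\pi$ commutes with $B^0$, and so it holds for all $r$. It is then an identity of rational functions, which gives the case $\epsilon=-$.
\end{proof}

The eigenvalues of $z^{-\mu_i}k_i\phi_i(z)$ on $W^\tp$ tend to $c_i$ by definition. We need the same for the operator itself.

\begin{defn}
A module $W\in\OO_{\mu,c}$ is \emph{regular} if \eqref{eq:limit} holds on every weight space of $W^\tp$. The regular modules form a full subcategory $\reg_{\mu,c}$.
\end{defn}

Regularity depends only on the $B^0$-module $W^\tp$. The category $\reg_{\mu,c}$ is closed under subquotients and finite direct sums, and the negligible modules form a Serre subcategory $\mathcal N_{\mu,c}$ of it. By Lemma \ref{lem:rel} we have an exact functor
\[
\T:\reg_{\mu,c}\to\Osh_{\mu,c},\qquad W\mapsto W^\tp .
\]
For example, if $V\in\Osh_{0,1}$, then $V$ is a $U$-module, its restriction to $B$ is regular, and $\T(V|_B)=V$.

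\subsection{Lifting modules}
The next proposition shows that $\T$ is essentially surjective. Its second part is needed in Section \ref{sec:trunc}.

\begin{prop}\label{prop:lift}
For $V\in\Osh_{\mu,c}$ there is $W\in\reg_{\mu,c}$ with $\T(W)\simeq V$. One can choose $W$ so that, as a $B^0$-module,
\[
W\simeq\bigoplus_{\beta\in Q^+}E_\beta\otimes V .
\]
Here each $E_\beta$ is finite-dimensional and $\Z$-graded, and $\tilde h_{j,m}$ acts as $\partial_{j,m}\otimes1+1\otimes\tilde h_{j,m}$ for commuting operators $\partial_{j,m}$ of degree $m$.
\end{prop}
\begin{proof}
Choose an even $N>0$ with $N>\mu_i$ for all $i$. Let $\theta$ be the automorphism of $U$ that fixes $U^0$ and sends $x^\pm_{i,r}$ to $x^\pm_{i,r\mp N}$. Put $B_N^-=\Sigma^N(B^-)$. By triangular decomposition,
\[
B_N:=B\cap\theta(B)=B_N^-\,B^0\,B^+ .
\]

We first show that $B_N$ acts on $V$. Let $F\in U^-$, written as a combination of words. Apply \eqref{eq:cross}, and move the $\phi$'s to the right with \eqref{eq:phix}. In $U^\mu_q(\g)$ this gives a finite sum
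\begin{equation}\label{eq:comm}
(q_i-q_i^{-1})[x^+_{i,r},F]=\sum_{m\ge0}F^+_{r-m}\,\phi^+_{i,m}-\sum_{m\le\mu_i}F^-_{r-m}\,\phi^-_{i,m},
\end{equation}
where the elements $F^\pm_n\in U^-$ depend neither on $r$ nor on $\mu$. The same formula holds in $U$, with $\mu=0$.

Suppose that $F\in B_N^-$. In $U$, the commutator $[x^+_{i,-N},F]$ lies in $\theta(B)\subseteq U^-B^0U^+$. The $\phi^-_{i,m}$ with $m<0$ are linearly independent modulo $B^0$, so $F^-_n=0$ for all $n>-N$. Hence for $r\ge0$ the second sum in \eqref{eq:comm} vanishes, both in $U$ and in $U^\mu_q(\g)$.

Define a linear map $\varrho:U^-B^0U^+\to\operatorname{End}V$ by composing the actions of the three factors, and let $b\in B_N$. The identity $\varrho(yb)=\varrho(y)\varrho(b)$ is clear for $y\in B_N^-$. It follows from \eqref{eq:phix} for $y\in B^0$, and from \eqref{eq:phix} and \eqref{eq:comm} for $y=x^+_{i,r}$ with $r\ge0$. These elements generate $B_N$, so $\varrho$ is an action of $B_N$.

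Now put
\[
W=B\otimes_{B_N}V=B^-\otimes_{B_N^-}V.
\]
Let $E_\beta$ be the component of degree $-\beta$ in the quotient of $B^-$ by the left ideal generated by the augmentation ideal of $B_N^-$. It is finite-dimensional by Proposition \ref{prop:PBW}, and $\operatorname{ad}\tilde h_{j,m}$ induces on it an operator $\partial_{j,m}$ of degree $m$. Filter $W$ by the $B^0$-submodules $\sum_{\operatorname{ht}\beta\le n}B^-_{-\beta}\otimes V$. By freeness, the associated graded module is $\bigoplus_\beta E_\beta\otimes V$ with the stated action. In particular $W\in\OO$.

The $\partial_{j,m}$ are nilpotent. So the $\ell$-weights of $E_\beta\otimes V$ are of the form $\overline\beta^{\,-1}\Psi$ with $\Psi$ an $\ell$-weight of $V$, and the morphism $c(\cdot)$ takes the value $c\,\overline\beta^{\,-2}$ on them. These values are distinct for distinct $\beta$. It follows that the filtration splits over $B^0$, that $W\in\OO_{\mu,c}$, and that $W^\tp=1\otimes V$. By \eqref{eq:limit}, $W$ is regular.

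Finally $x^\pm_{i,r}\in B_N$ for $r>N$, so $\rho(x^\pm_{i,r})$ is the given operator on $V$ for such $r$. Both sequences are quasi-exponential, so they agree for all $r$.
\end{proof}

\begin{theorem}\label{thm:T}
The functor $\T$ induces an equivalence $\reg_{\mu,c}/\mathcal N_{\mu,c}\simeq\Osh_{\mu,c}$. If $\deg\Psi=\mu$ and $c(\Psi)=c$, then $L(\Psi)\in\reg_{\mu,c}$ and $\T(L(\Psi))\simeq\Lsh(\Psi)$.
\end{theorem}
\begin{proof}
The induced functor is exact and kills no nonzero object, so it is faithful. It is essentially surjective by Proposition \ref{prop:lift}.

Let $f:\T(W)\to\T(W')$ be a morphism with graph $\Gamma\subseteq(W\oplus W')^\tp$, and put $K=B\,\Gamma$. Then
\[
K^\tp=\pi(B^-B^0B^+\Gamma)=\rho(B^-)B^0\rho(B^+)\Gamma=\Gamma .
\]
So the projection $K\to W$ has negligible kernel and cokernel. The diagram $W\leftarrow K\to W'$ defines a morphism of the quotient category with image $f$. The functor is therefore full.

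Take a lift of $\Lsh(\Psi)$. The highest $\ell$-weight vector of its top is killed by the $x^+_{i,r}$ with $r\geq 0$, so the lift has $L(\Psi)$ as a subquotient. Thus $L(\Psi)$ is regular, and $\T(L(\Psi))$ is a nonzero subquotient of $\Lsh(\Psi)$.
\end{proof}

\subsection{Tensor products}\label{sec:tensor}
Let $W\in\OO_{\mu,c}$ and $W'\in\OO_{\mu',c'}$. Write $\otimes_d$ for the tensor product of $B^0$-modules on which $\phi^+_i(z)$ acts as $\phi^+_i(z)\otimes\phi^+_i(z)$. Filter $W\otimes W'$ by the weight of the second factor. By \eqref{eq:Dphi} this filtration is $B^0$-stable, with associated graded module $W\otimes_dW'$. Hence $W\otimes W'\in\OO_{\mu+\mu',cc'}$ and
\begin{equation}\label{eq:char}
\chi_q\bigl((W\otimes W')^\tp\bigr)=\chi_q(W^\tp)\,\chi_q(W'^{\,\tp}).
\end{equation}
Note also that $W'(a)$ lies in $\OO_{\mu',c''}$ with $c''_i=c'_ia^{\mu'_i}$, and that it is regular if $W'$ is. The next lemma uses the generic separation of $\ell$-weights that underlies the stable maps of \cite{H2}.

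\begin{lem}\label{lem:generic}
For $a$ outside a countable subset of $\C^\times$, the $B^0$-modules $(W\otimes W'(a))^\tp$ and $W^\tp\otimes_dW'(a)^\tp$ are isomorphic.
\end{lem}
\begin{proof}
Splitting $W'$ into summands, we may assume that its weights lie in one coset of $\overline Q$. Suppose that $\Psi_1(z)\Psi_1'(az)=\Psi_2(z)\Psi_2'(az)$, where the $\Psi_k$ occur in $W^\tp$ and the $\Psi'_k$ in $W'^{\,\tp}$. Each module has countably many $\ell$-weights. Comparing zeros, we see that $\Psi_1'/\Psi_2'$ must be constant if $a$ avoids a countable set. This constant is some $\overline\beta$ with $\overline\beta^{\,2}=c(\Psi'_1/\Psi'_2)=1$, so $\beta=0$.

Thus each $\ell$-weight of the top occurs in only one step of the filtration. Its generalized eigenspace is then isomorphic to the corresponding one in the associated graded module.
\end{proof}

\begin{prop}\label{prop:tensor}
If $W$ and $W'$ are regular, then so is $W\otimes W'$.
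\end{prop}
\begin{proof}
Fix $i\in I$ and a weight space $E$ of $W\otimes W'(a)$. The space $E$ does not depend on $a$, and each element of $B^0$ acts on it polynomially in $a$.

The projection $\pi_a$ of $E$ onto its top is continuous in $a\in\C^\times$. Indeed, at a given $a_0$ some element of $B^0$ has disjoint spectra on the image and the kernel of $\pi_{a_0}$. The $\ell$-weights $\Psi(z)\Psi'(az)$ vary continuously, so $\pi_a$ is a spectral projection of this element for $a$ near $a_0$.

Choose monic polynomials $P$ and $P'$ that clear the denominators of $\phi_i(z)$ on the finitely many weight spaces of $W^\tp$ and $W'^{\,\tp}$ contributing to $E$. Put $d=\deg P+\mu_i$ and $d'=\deg P'+\mu_i'$. For $a$ as in Lemma \ref{lem:generic}, the series
\[
P(z)P'(az)\,k_i\phi^+_i(z)\,\pi_a
\]
has no terms of degree above $d+d'$, and its coefficient of $z^{d+d'}$ is $c_ic_i'a^{d'}\pi_a$. By continuity the same is true at $a=1$. This is \eqref{eq:limit} for $W\otimes W'$.
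\end{proof}

So the external direct sum $\reg=\bigoplus_{\mu,c}\reg_{\mu,c}$ is a monoidal category with biexact tensor product. By \eqref{eq:char}, $\mathcal N=\bigoplus_{\mu,c}\mathcal N_{\mu,c}$ is a two-sided tensor ideal. The monoidal structure therefore descends to $\reg/\mathcal N\simeq\Osh$, and by \eqref{eq:char} it induces the fusion product. In type A, coproducts of shifted algebras are constructed in \cite{FT}. We do not use them, and we do not compare the two tensor products.

\section{The functors $\Gsh$ and $\D$}\label{sec:D}
We now show that Pinet's functor descends to $\Osh$, and then remove the change of quantum parameter.

\subsection{Descent of $\G$}
\begin{lem}\label{lem:layers}
The functor $\G$ maps the category $\OO_{\mu,c}$ for $q^{-1}$ onto the category $\OO_{-\mu,c^{-1}}$ for $q$. A module $W$ is negligible if and only if $\G(W)$ is.
\end{lem}
\begin{proof}
Weight spaces are finite-dimensional, so every $\ell$-weight of a module in $\OO$ occurs in a simple subquotient. By Lemma \ref{lem:points}(i), $L(\Psi)\in\OO_{\deg\Psi,c(\Psi)}$. Hence $W\in\OO_{\mu,c}$ if and only if each of its simple subquotients $L(\Psi)$ has $\deg\Psi=\mu$ and $c(\Psi)=c\,\overline\eta^{\,-2}$ with $\eta\in Q^+$. The module is negligible if and only if $\eta$ is never $0$.

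The functor $\G$ inverts the highest $\ell$-weights of simple subquotients, and passing from $q^{-1}$ to $q$ inverts $\overline\eta$. The lemma follows.
\end{proof}

No formula for $\sigma_q(\phi^+_i(z))$ is available, so regularity has to be approached indirectly.

\begin{prop}\label{prop:regular}
If $W\in\OO_{\mu,c}$ is regular, then so is $\G(W)$.
\end{prop}
\begin{proof}
Suppose first that $(\mu,c)=(0,1)$. Then $V=\T(W)$ is a $U_{q^{-1}}(\g)$-module. Its restriction to the Borel subalgebra, which we also call $V$, has the same image under $\T$ as $W$. The proof of Theorem \ref{thm:T} gives morphisms $W\leftarrow K\to V$ with negligible kernels and cokernels. By Lemma \ref{lem:layers}, $\G(W)^\tp\simeq\G(V)^\tp$ as $B^0$-modules. Since $\sigma_q$ is defined on the whole quantum loop algebra, $\G(V)$ is the restriction of a $U_q(\g)$-module. So $\G(V)$ is regular, and hence so is $\G(W)$.

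In general, choose a simple module $X$ whose highest $\ell$-weight has degree $-\mu$. Choose $a$ such that Lemma \ref{lem:generic} holds for the pair $\G(W),\G(X)$. By Theorem \ref{thm:T} and Proposition \ref{prop:tensor}, the module
\[
Z=[\kappa]\otimes X(a)\otimes W
\]
is regular. Since $c(\kappa)=\kappa^2$, we can choose $\kappa$ so that $Z\in\reg_{0,1}$. By the first case,
\[
\G(Z)\simeq\G(W)\otimes\G(X)(a)\otimes[\kappa^{-1}]
\]
is regular. Let $x$ be a highest $\ell$-weight vector of $\G(X)(a)\otimes[\kappa^{-1}]$. By the choice of $a$, the top of $\G(Z)$ contains a $B^0$-submodule isomorphic to $\G(W)^\tp\otimes_d\C x$. On $x$ each $\phi_i^+(z)$ acts by a scalar rational function. Dividing \eqref{eq:limit} by this function shows that $\G(W)$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:G}]
Lemma \ref{lem:layers} and Proposition \ref{prop:regular} apply to $\G$ and to its inverse. So $\G$ is a tensor-reversing equivalence between the two categories $\reg$, and it matches the ideals $\mathcal N$. By Theorem \ref{thm:T} and Section \ref{sec:tensor}, it induces a tensor-reversing equivalence $\Gsh$ with $\Gsh\circ\T\simeq\T\circ\G$. This equivalence sends $\Osh_{\mu,c}$ to $\Osh_{-\mu,c^{-1}}$ and $\Lsh(\Psi)$ to $\Lsh(\Psi^{-1})$.
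\end{proof}

\subsection{Hernandez--Leclerc's duality for a fixed parameter}
A shifted algebra treats $z=0$ and $z=\infty$ symmetrically, which the Borel subalgebra does not. Precisely, the formulas
\[
x^+_{i,r}\mapsto x^+_{i,-r},\qquad x^-_{i,r}\mapsto x^-_{i,\mu_i-r},\qquad \phi^\pm_{i,m}\mapsto\phi^\mp_{i,\mu_i-m}
\]
define an isomorphism $\iota:U^\mu_{q^{-1}}(\g)\to U^\mu_q(\g)$. (For $\mu=0$ it is used in \cite[Appendix A]{P}.) Indeed, reversing the indices turns \eqref{eq:phix} and \eqref{eq:xx} into the same relations for the inverse parameter. In \eqref{eq:cross}, exchanging $\phi^+$ and $\phi^-$ compensates for the sign of $q_i-q_i^{-1}$. The Drinfeld--Serre relations are unchanged.

On a module in $\Osh_{\mu,c}$ the element $\iota(k_i)$ acts as $c_ik_i^{-1}$. So the weights of the pullback are bounded above in the order attached to $q^{-1}$. Thus $\iota^*$ is an equivalence between the categories $\Osh_{\mu,c}$ for $q$ and for $q^{-1}$. It replaces each $\ell$-weight $\Psi$ by
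\[
\Psi^\dagger_i(z)=z^{\mu_i}\Psi_i(z^{-1}).
\]

For $\kappa\in\tx$, multiplying $x^+_{i,r}$ and $\phi^\pm_i(z)$ by $\kappa_i$ is an automorphism of any shifted algebra. Pullback by it is an equivalence $\mathrm{tw}_\kappa:\Osh_{\mu,c}\to\Osh_{\mu,\kappa^2c}$ that multiplies $\ell$-weights by $\kappa$.

\begin{proof}[Proof of Theorem \ref{thm:D}]
On $\Osh_{\mu,c}$ define
\[
\D=\mathrm{tw}_c\circ\Gsh\circ\iota^*:\ \Osh_{\mu,c}\longrightarrow\Osh_{-\mu,c}.
\]
This is a composite of $\C$-linear equivalences, and it sends $\Lsh(\Psi)$ to $\Lsh(c(\Psi)/\Psi^\dagger)$. The map $\Psi\mapsto c(\Psi)/\Psi^\dagger$ is a group morphism that fixes the constants. On the nontrivial entry of $\Psi_{i,a}$ it gives $-a/(z-a)=(1-a^{-1}z)^{-1}$. It is therefore $\Psi\mapsto\Psi^*$.

The functors $\iota^*$ and $\mathrm{tw}_c$ act on $q$-characters through group morphisms of $\mathfrak r$, and $\Gsh$ reverses tensor products. Hence $\D$ preserves fusion multiplicities.
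\end{proof}

Let $Y_{i,a}$ be the highest $\ell$-weight of the fundamental module $V_i(a)$. Its nontrivial entry is $q_i(1-aq_i^{-1}z)/(1-aq_iz)$, and $Y_{i,a}^*=Y_{i,a^{-1}}$. By \cite[Section 6]{H3}, $\Lsh(\Psi)$ is finite-dimensional exactly when $\Psi$ is a monomial in constants, $Y_{i,a}$'s and $\Psi_{i,a}$'s. This gives the following consequence.

\begin{cor}
The finite-dimensional objects of $\Osh_\mu$ form a category equivalent to that of the finite length objects of $\Osh_{-\mu}$ whose simple constituents are indexed by monomials in constants, $Y_{i,a}$'s and $\Psi_{i,a}^{-1}$'s. \qed
\end{cor}

\begin{rem}\label{rem:limits}
The square of $\D$ fixes every simple module, but we do not prove that it is isomorphic to the identity functor. Nor do we prove that $\iota^*$ is monoidal. What we obtain is that $\D$ reverses tensor products when its source carries the tensor product transported through $\iota^*$. That tensor product also induces the fusion product.
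\end{rem}

\section{Truncations}\label{sec:trunc}
We prove Theorem \ref{thm:trunc} by treating the factors of $\D$ one at a time.

\subsection{Truncated categories}
Let $R$ be a commutative $\C$-algebra. For $P\in(1+zR[[z]])^I$ put
\[
\Pi_i(P)=\frac{1}{P_i(zq_i)P_i(zq_i^{-1})}\prod_{j\ne i}\ \prod_{s=1}^{-C_{ji}}P_j\bigl(zq_j^{2s+C_{ji}-1}\bigr).
\]
On the coefficient of $z^m$ in $\log P$, the map $\Pi$ acts by the invertible matrix with entries $-(q^{mb_{ij}}-q^{-mb_{ij}})/(q_j^m-q_j^{-m})$. So $\Pi$ is a group automorphism. It is unchanged under $q\mapsto q^{-1}$, and it commutes with rescalings of $z$ and with $i\mapsto i^*$. By \eqref{eq:h}, we have $\phi^+_i(z)=k_i\Pi_i(\A)$ with
\[
\A_j(z)=\exp\Bigl(-\sum_{m>0}\frac{q_j^m-q_j^{-m}}{m}\,\tilde h_{j,m}z^m\Bigr).
\]
We call an operator-valued series \emph{polynomial} if it gives a polynomial when applied to any vector.

\begin{defn}\label{def:trunc}
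Let $\ZZ$ be a tuple of polynomials with constant terms $1$, and put $t=\Pi^{-1}(\ZZ)$. The category $\OO^\ZZ_\mu$ is the full subcategory of $\Osh_\mu$ on whose objects all the series $P_j(z)=\A_j(z)/t_j(z)$ are polynomial.
\end{defn}

On such a module $\phi^+_i=k_i\ZZ_i\,\Pi_i(P)$. Up to normalization, the $P_j$ are the series whose polynomiality defines the truncations in \cite{FT} and \cite[Section 10]{H3}. We leave the normalizing constants free, so that $\OO^\ZZ_\mu$ is stable under every $\mathrm{tw}_\kappa$.

\begin{lem}\label{lem:iota}
Let $V\in\OO^\ZZ_\mu$ with $\ZZ=\prod_s\Psi_{i_s,a_s}$. On each $\ell$-weight space of $V$, the $P_j$ have invertible leading coefficients. Moreover $\iota^*(V)\in\OO^{\widetilde\ZZ}_\mu$, where $\widetilde\ZZ=\prod_s\Psi_{i_s,a_s^{-1}}$.
\end{lem}
\begin{proof}
The image $R$ of $B^0$ in the endomorphisms of an $\ell$-weight space is a finite-dimensional local algebra. Let $\mathfrak m$ be its maximal ideal. Apply Hensel's lemma to the reversed polynomials. This gives $P_j=P_j^\circ N_j$, where $P^\circ_j\in1+zR[z]$ has invertible leading coefficient and $N_j$ lies in the group $1+z\mathfrak m[z]$.

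At $\infty$, both $\phi_i$ and $k_i\ZZ_i\Pi_i(P^\circ)$ are a power of $z$ times a unit of $R[[z^{-1}]]$. So the same holds for their quotient $\Pi_i(N)\in1+z\mathfrak m[z]$. Reducing modulo $\mathfrak m$ shows that the power is $z^0$. Hence $\Pi(N)=1$, and so $N=1$.

Let $\widetilde P_j$ be the reversed polynomial of $P_j$, normalized to have constant term $1$. Substitute $z^{-1}$ for $z$ in $\phi_i=k_i\ZZ_i\Pi_i(P)$. We find that $z^{\mu_i}\phi_i(z^{-1})$ equals $\widetilde\ZZ_i\Pi_i(\widetilde P)$ up to a unit of $R$ and a power of $z$. The power is trivial, since both are regular and invertible at $0$.
\end{proof}

Taking degrees shows that $\lambda-\mu=\sum_j(\deg P_j)\alpha_j^\vee$, where $\lambda=\deg\ZZ$. The integers $\deg P_j$ are the ranks of the factors of the gauge group.

\subsection{Polynomial $L$-operators}
Let $W\in\OO$, and let $M$ be a finite-dimensional $U$-module. Let $L_M(z)$ be the action of $(\tau_z\otimes\mathrm{id})(\mathcal R)$ on $W\otimes M$, where $\mathcal R$ is the universal $R$-matrix. This is a power series in $z$. We use four standard facts.
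\begin{itemize}
\item[(R1)] For $x\in B$ we have $L_M(z)\Delta_z(x)=\Delta_z^{\mathrm{op}}(x)L_M(z)$. The subscript means that $\tau_z$ is applied to the first factor, so that $\Delta_z(x)$ and $\Delta_z^{\mathrm{op}}(x)$ are polynomials in $z$.
\item[(R2)] Let $M=V_i(b)$, with highest weight vector $m_+$ and dual weight functional $\xi_+$. For a weight vector $w\in W$, the series $(1\otimes\xi_+)L_M(z)(w\otimes m_+)$ is a nonzero scalar multiple of $\A_i(z/b)w$.
\item[(R3)] $L_M(z)^{-1}$ is the transpose, in the second factor, of $L_{{}^*M}(z)$, where ${}^*M$ is the dual defined by $S^{-1}$. Moreover ${}^*V_i(b)\simeq V_{i^*}(bq^{r^\vee h^\vee})$.
\item[(R4)] For modules $W$ and $M$ with parameter $q^{-1}$, the operator $L_{\G(M)}(z)$ on $\G(W)\otimes\G(M)$ is $L_M(z)^{-1}$.
\end{itemize}
Fact (R2) comes from the factorization $\mathcal R=\mathcal R^+\mathcal R^0\mathcal R^-\mathcal R^\infty$ of \cite{Da} (see \cite[Section 7]{FH}). The factors $\mathcal R^\pm$ do not contribute to this matrix entry, $\mathcal R^\infty$ contributes a scalar, and $\mathcal R^0$ gives $\A_i(z/b)$. Fact (R3) is the identity $(\mathrm{id}\otimes S^{-1})(\mathcal R)=\mathcal R^{-1}$, combined with the description of duals in \cite{FM}. The sign of the exponent is fixed by $S^{-2}(e_j)=q_j^2e_j$.

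For (R4), recall that $\sigma_q$ reverses the coproduct. So the inverse of $(\sigma_q\otimes\sigma_q)(\mathcal R)$ has the triangular form and the intertwining property of the universal $R$-matrix for $q^{-1}$. It is equal to that $R$-matrix by the uniqueness theorem \cite[Theorem 4.1.2]{Lu}. Finally $\mathcal R$ is invariant under $\tau_\gamma\otimes\tau_\gamma$.

\begin{lem}\label{lem:L}
Let $W\in\OO$ and $M=V_i(b)$, and let $t(z)\in1+z\C[[z]]$. If $\A_i(z)/t(z)$ is polynomial on $W$, then $L(z)=L_M(z)/t(z/b)$ is polynomial on $W\otimes M$.
\end{lem}
\begin{proof}
We first show that $(1\otimes\xi)L(z)(w\otimes m_+)$ is a polynomial for every $w\in W$ and every weight functional $\xi$ on $M$. We use induction on the depth of $\xi$, that is, the height of the difference between the highest weight of $M$ and the weight supporting $\xi$. The case of depth $0$ is (R2).

The module $M$ is simple over $B$ \cite[Proposition 3.5]{HJ}. So the functionals of depth $d+1$ are spanned by the $\xi x$, where $\xi$ has depth $d$ and $x=x^+_{j,r}$ with $r\ge0$. By \eqref{eq:Dx} and (R1),
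\[
(1\otimes\xi)\,\Delta^{\mathrm{op}}_z(x)L(z)(w\otimes m_+)=z^r(1\otimes\xi)L(z)(xw\otimes m_+).
\]
The right side is a polynomial. On the left, the term $1\otimes x$ of $\Delta^{\mathrm{op}}_z(x)$ gives the expression for $\xi x$. By \eqref{eq:Dx}, every other term involves a functional of depth at most $d$, and so it is a polynomial. This completes the induction.

Consider now the set of $u\in(W\otimes M)[z]$ such that $L(z)u$ is a polynomial. It is a $\C[z]$-submodule containing $W\otimes m_+$, and by (R1) it is stable under $\Delta_z(B)$. If it contains $W\otimes m$, then it contains $W\otimes e_jm$ for each $j\in I\cup\{0\}$, by the formula for $\Delta(e_j)$. Since $M=Bm_+$, it contains $W\otimes M$.
\end{proof}

\begin{prop}\label{prop:Gtrunc}
The functor $\Gsh$ restricts to an equivalence from $\OO^\ZZ_\mu$, for $q^{-1}$, to $\OO^{\ZZ'}_{-\mu}$, for $q$. Here $\ZZ'_i(z)=\ZZ_{i^*}(zq^{r^\vee h^\vee})$.
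\end{prop}
\begin{proof}
Put $t=\Pi^{-1}(\ZZ)$ and $t'_i(z)=t_{i^*}(zq^{r^\vee h^\vee})$, so that $t'=\Pi^{-1}(\ZZ')$. Let $V\in\OO^\ZZ_\mu$, and let $W$ be its lift from Proposition \ref{prop:lift}. On $E_\beta\otimes V$ the series $\A_j(z)$ acts as $a_j(z)\otimes\A_j(z)$, where the coefficient of $z^m$ in $a_j(z)$ has degree $m$. Since $E_\beta$ is finite-dimensional, $a_j(z)$ is a polynomial. Thus $\A_j(z)/t_j(z)$ is polynomial on all of $W$.

Let $M=V_i(1)$ for the parameter $q^{-1}$. Then ${}^*M\simeq V_{i^*}(q^{-r^\vee h^\vee})$. The inverse of $Y_{i,1}$ for $q^{-1}$ is $Y_{i,1}$ for $q$, so $\G(M)\simeq V_i(1)$. By Lemma \ref{lem:L}, $L_{{}^*M}(z)/t'_i(z)$ is polynomial. By (R3) and (R4), so is $L_{\G(M)}(z)/t'_i(z)$. By (R2), $\A_i(z)/t'_i(z)$ is polynomial on $\G(W)$, and hence on its top $\Gsh(V)$.

So $\Gsh$ maps $\OO^\ZZ_\mu$ into $\OO^{\ZZ'}_{-\mu}$. The same argument, with $q$ and $q^{-1}$ exchanged, shows that its inverse maps $\OO^{\ZZ'}_{-\mu}$ into $\OO^\ZZ_\mu$.
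\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trunc}]
By Lemma \ref{lem:iota}, applied to $\iota$ and to its inverse, $\iota^*$ is an equivalence $\OO^\ZZ_\mu\simeq\OO^{\widetilde\ZZ}_\mu$. We then apply Proposition \ref{prop:Gtrunc} and note that $(\widetilde\ZZ)'=\ZZ^\vee$. The twist $\mathrm{tw}_c$ preserves the truncated categories.
\end{proof}

\begin{example}\label{ex:sl2}
Let $\g=\widehat{\mathfrak{sl}}_2$, $\deg\ZZ=N$ and $\mu=N-2n$. Theorem \ref{thm:trunc} relates the truncations attached to the gauge groups $GL_n$ and $GL_{N-n}$, each with $N$ flavors. For $N=1$ and $n=0$, it sends the one-dimensional module $\Lsh(\Psi_{1,a})$ to $\Lsh(\Psi_{1,b}^{-1})$ with $b=a^{-1}$. The latter has a basis $(v_j)_{j\ge0}$ with
\[
\phi_1(z)v_j=q^{-2j}\frac{1-bq^2z}{(1-bq^{2-2j}z)(1-bq^{-2j}z)}\,v_j .
\]
We read off $\ZZ^\vee=\Psi_{1,bq^2}$ and $P_1(z)v_j=(1-bq^{1-2j}z)v_j$, as the theorem predicts.
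\end{example}

\end{document}
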